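\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Partitioning a zero-sum subset of $\ff_2^n$ into few circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frederickson and Michel conjectured that every set of nonzero vectors in $\ff_2^n$ with zero sum can be partitioned into at most $\lceil (2^n-1)/(n+1)\rceil$ circuits. This is the analogue, for binary matroids, of Haj\'os's conjecture on cycle decompositions of graphs. We prove it for all sufficiently large $n$. For every $n$, we show that $\ff_2^n\setminus\{0\}$ can be partitioned into circuits of any prescribed sizes between $3$ and $n+1$ with the right total. For large $n$ we show the same for all zero-sum sets of density at least $\frac12+\eps$, provided that the sizes exceed a constant depending on $\eps$. We also disprove a second conjecture of Frederickson and Michel, on odd-covers, and show that it becomes true when one extra dimension is allowed.
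\end{abstract}

\section{Introduction}

The subject of this paper is a conjecture made by Frederickson and Michel \cite{FM} in 2023.

\begin{conjecture}[\textit{Main conjecture}]\label{main}
If $M$ is an Eulerian binary matroid of rank $n$, then
$$c(M)\le\left\lceil\frac{2^n-1}{n+1}\right\rceil .$$
\end{conjecture}

\textit{As in \cite{FM}, a binary matroid is a set $M\subseteq\ff_2^n\setminus\{0\}$, and it is Eulerian if its elements sum to zero. A circuit is an inclusionwise minimal nonempty Eulerian set, and $c(M)$ is the least number of circuits into which $M$ can be partitioned.}

A circuit in $\ff_2^n$ has at most $n+1$ elements, so no smaller bound is possible for the \textit{complete} binary matroid $\ff_2^n\setminus\{0\}$. The corresponding statement for graphs is the conjecture of Haj\'os that an Eulerian graph on $v$ vertices splits into at most $\lfloor (v-1)/2\rfloor$ cycles. Frederickson and Michel proved their conjecture up to a factor of $2+o(1)$, and they settled the complete matroid in some dimensions.

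\begin{theorem}[Frederickson, Michel]\label{FMthm}
For every $\eps>0$ there is a $\delta>0$ such that $c(M)\le(2+\eps)|M|/(n+1)$ for all Eulerian binary matroids $M$ of sufficiently large rank $n$ with $|M|\ge 2^{(1-\delta)n}$. Moreover, if $n+1$ is an odd prime with $2$ as a primitive root, then $c(\ff_2^n\setminus\{0\})=(2^n-1)/(n+1)$.
\end{theorem}

The first part is proved by removing long circuits greedily. In the second part the circuits are the orbits of a cyclic group of order $n+1$. Frederickson and Michel expected the second part to hold for every $n$, up to rounding.

If the classes of the partition only need to have zero sum, then the complete matroid is fully understood. The next result was found independently by Tannenbaum \cite{Tan}, Caccetta and Jia \cite{CJ}, and Egawa \cite{Ega}.

\begin{theorem}[Tannenbaum; Caccetta, Jia; Egawa]\label{zsp}
Let $n\ge2$, and let $\ell_1,\dots,\ell_k\ge3$ be integers with sum $2^n-1$. Then $\ff_2^n\setminus\{0\}$ can be partitioned into zero-sum sets of sizes $\ell_1,\dots,\ell_k$.
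\end{theorem}

Extensions to other groups are due to Cichacz and Suchan \cite{CS} and to M\"uyesser and Pokrovskiy \cite{MP}, among others. These results do not say that the classes are circuits, and a zero-sum set with six or more elements need not be one.
\medskip

We prove three main theorems.

\begin{theorem}\label{large}
The main conjecture holds for all sufficiently large $n$.
\end{theorem}

\begin{theorem}\label{complete}
Let $n\ge2$, and let $3\le\ell_1,\dots,\ell_k\le n+1$ be integers with sum $2^n-1$. Then $\ff_2^n\setminus\{0\}$ can be partitioned into circuits of sizes $\ell_1,\dots,\ell_k$. In particular, $c(\ff_2^n\setminus\{0\})=\lceil(2^n-1)/(n+1)\rceil$.
\end{theorem}

\begin{theorem}\label{dense}
For every $\eps>0$ there are $\ell_0$ and $n_0$ with the following property. Let $n\ge n_0$, let $M\subseteq\ff_2^n\setminus\{0\}$ be Eulerian with $|M|\ge(\frac12+\eps)2^n$, and let $\ell_0\le\ell_1,\dots,\ell_k\le n+1$ be integers with sum $|M|$. Then $M$ can be partitioned into circuits of sizes $\ell_1,\dots,\ell_k$. In particular, $c(M)=\lceil|M|/(n+1)\rceil$.
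\end{theorem}

Theorem \ref{complete} is the counterpart of the theorem of Bryant, Horsley and Pettersson \cite{BHP} on decomposing complete graphs into cycles of prescribed lengths. The constant $\frac12$ in Theorem \ref{dense} is best possible (Remark \ref{sharp}). Our proof of Theorem \ref{large} needs $n$ to be very large, and for the finitely many remaining ranks we do not settle the main conjecture in full.

Theorem \ref{complete} is proved in Section 2. We start from Theorem \ref{zsp} and raise the rank of a class by interchanging pairs $x,x+u$ between the classes. Switches of a similar kind are used for graphs in \cite{BHP}. The device of splitting a zero-sum set into circuits modulo $u$, and recording whether each has sum $0$ or $u$, appears in the work of Kov\'acs \cite{Kov} on matchings with prescribed differences.

Theorem \ref{dense} is proved in Section 3, following the scheme of iterative absorption (see \cite{BKLO}). We cover $M$ in stages until only a small set is left, and a structure built in advance then absorbs this set. Absorbers assembled from small pieces with prescribed sums also occur in \cite{MP}. Section 4 deduces Theorem \ref{large}. The Appendix resolves the other conjecture in \cite{FM}, which concerns odd-covers.

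\subsection{Notation and preliminaries}

We write $V=\ff_2^n$ and $N=2^n$, and logarithms have base $2$. For $X\subseteq V$, the sum of $X$ is denoted by $\sum X$, its span by $\spn X$, and the dimension of its span by $\rk X$. A \textit{functional} is a linear map $V\to\ff_2$, and a \textit{hyperplane} is the kernel of a nonzero functional.

The following facts will be used without comment. Every zero-sum subset of $V\setminus\{0\}$ is a disjoint union of circuits. Every circuit has at least three elements. A nonempty zero-sum set $X\subseteq V\setminus\{0\}$ has rank at most $|X|-1$, with equality if and only if it is a circuit.

Besides Theorem \ref{zsp} and the Chernoff bounds, we need the matroid partition theorem \cite{Edm} and Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{theorem}[Edmonds]\label{edmonds}
A finite matroid can be partitioned into $a$ independent sets if and only if each of its subsets $Y$ satisfies $|Y|\le a\rk Y$.
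\end{theorem}

\begin{theorem}[Janson]\label{janson}
Let $\mathcal H$ be a nonempty family of nonempty subsets of a finite set, and select each element of that set independently with probability $\rho>0$. Put $\mu=\sum_{E\in\mathcal H}\rho^{|E|}$ and $\Delta=\sum\rho^{|E\cup E'|}$, where the second sum runs over all ordered pairs of intersecting (possibly equal) members of $\mathcal H$. Then the probability that no member of $\mathcal H$ is fully selected is at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

\section{Circuit partitions in the case of the complete matroid}

Fix $n$ and $\ell_1,\dots,\ell_k$ as in Theorem \ref{complete}. A partition of $V\setminus\{0\}$ into zero-sum classes of these sizes will be called \textit{admissible}. Such a partition exists by Theorem \ref{zsp}.

\subsection{$u$-parts}

\begin{definition}
Let $u\ne0$, and let $C\subseteq V\setminus\{0\}$ be a nonempty zero-sum set. If $C$ is a circuit and $u\in\spn C$, then exactly two subsets of $C$ have sum $u$, and they are complementary. We call them the \textit{$u$-parts} of $C$. In all other cases, the only $u$-part of $C$ is $C$ itself.
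\end{definition}

Thus the sum of a $u$-part always lies in $\spn u$.

\begin{lemma}\label{switch}
Let $\sigma$ be a permutation of $V\setminus\{0\}$ with $\sigma x\in\{x,x+u\}$ for all $x$. If $\sigma$ moves an even number of elements in each $u$-part of $C$, then $\sigma C$ is zero-sum. If moreover $C$ is a circuit, then so is $\sigma C$.
\end{lemma}

\begin{proof}
Each $u$-part keeps its sum, so $\sigma C$ is zero-sum. For a circuit $C$, the same fact shows that $u\in\spn C$ implies $u\in\spn{\sigma C}$. Since $C$ and $\sigma C$ have the same image in $V/\spn u$, we get $\rk\sigma C\ge\rk C=|C|-1$.
\end{proof}

\subsection{Extremal partitions}\label{extremal}

In this subsection we assume that every admissible partition has a class which is not a circuit. Let $\kappa$ be the largest number of circuits among the classes of an admissible partition. Among all classes that are not circuits, in all admissible partitions attaining $\kappa$, fix a class $D$ of largest rank. An admissible partition is \textit{extremal} if it has $\kappa$ circuits and has $D$ as a class. Our choices imply the following.
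\begin{itemize}
\item[$(*)$] No admissible partition has $\kappa$ circuits together with a further class of rank greater than $\rk D$.
\end{itemize}

Put $U=\spn D$. Then $\dim U\le|D|-2\le n-1$.

Given an extremal partition and a vector $u\notin U$, define a multigraph $G_u$ as follows. Its vertices are the $u$-parts of the classes other than $D$, and the sets $\{x\}$ with $x\in D$, which we call \textit{terminals}. For each pair $\{x,x+u\}$ of nonzero vectors, there is an edge joining the vertex containing $x$ to the vertex containing $x+u$. Each terminal has degree one.

We identify a component of $G_u$ with the union $K\subseteq V$ of its vertices. The set $K\setminus\{u\}$ is then a union of cosets of $\spn u$.

\begin{lemma}\label{components}
For every extremal partition and every $u\notin U$, the nonempty intersections of $D$ with the components of $G_u$ are exactly the circuits contained in $D$.
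\end{lemma}

\begin{proof}
Let $K$ be a component. Its sum lies in $\spn u$, and so does the sum of each $u$-part. Hence $\sum(K\cap D)\in\spn u\cap U=\{0\}$.

It remains to show that every zero-sum set $Y\subseteq D$ contains $K\cap D$ or is disjoint from it. Suppose that $x,y\in K\cap D$ with $x\in Y$ and $y\notin Y$. Take a path from $\{x\}$ to $\{y\}$. None of its inner vertices is a terminal. Let $\sigma$ interchange the two vectors belonging to each edge of the path.

Lemma \ref{switch} applies to every class other than $D$. In $D$ exactly $x$ and $y$ are moved, so $\sum\sigma D=0$ and $\sum\sigma Y=u$. Therefore $\spn{\sigma D}=U+\spn u$, contrary to $(*)$.
\end{proof}

In particular, the circuits contained in $D$ are pairwise disjoint. Let $Z$ be one of them, and put
$$Z'=D\setminus Z,\qquad P=\spn Z,\qquad Q=\spn{Z'}.$$
Both $Z$ and $Z'$ are nonempty and zero-sum, so $\dim P,\dim Q\ge2$. Every zero-sum subset of $D$ contains all or none of $Z$, so $U=P\oplus Q$. By Lemma \ref{components}, no component of any $G_u$ meets both $Z$ and $Z'$. From now on we use only the properties in the last three sentences that are symmetric in $Z$ and $Z'$, so the pairs $(Z,P)$ and $(Z',Q)$ may be interchanged.

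\begin{lemma}\label{move}
Take an extremal partition, a vector $u\notin U$, and a component $K$ of $G_u$ disjoint from $Z$. Let $\psi$ be a functional vanishing on $Q+\spn u$, and define the linear involution
$$\tau x=x+\psi(x)u .$$
Let $\sigma$ agree with $\tau$ on $K$ and fix all other vectors. Then $\sigma$ maps the partition to an extremal partition, and for each class $C$, the class $\sigma C$ is a circuit if and only if $C$ is.
\end{lemma}

\begin{proof}
The map $\tau$ fixes $u$ and maps each coset of $\spn u$ to itself, so $\sigma$ is a permutation of $V\setminus\{0\}$. It fixes $D$ pointwise, because $K\cap D\subseteq Q$. In a $u$-part $X\subseteq K$, the parity of the number of moved elements is $\psi(\sum X)=0$. Now apply Lemma \ref{switch}. No additional circuit can appear, by the definition of $\kappa$.
\end{proof}

When choosing $\psi$, we will use that $(Q+\spn u)\cap U=Q$ for every $u\notin U$.

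\subsection{Proof of Theorem \ref{complete}}

\noindent\textbf{Theorem \ref{complete}.} \textit{Let $n\ge2$, and let $3\le\ell_1,\dots,\ell_k\le n+1$ be integers with sum $2^n-1$. Then $\ff_2^n\setminus\{0\}$ can be partitioned into circuits of sizes $\ell_1,\dots,\ell_k$. In particular, $c(\ff_2^n\setminus\{0\})=\lceil(2^n-1)/(n+1)\rceil$.}

\begin{proof}
Suppose that there is no such partition, and use the notation of Subsection \ref{extremal}. After at most three applications of Lemma \ref{move}, we will find a class that can trade two elements with $D$ so as to raise the rank of $D$.
\medskip

\noindent\textit{Claim 1.} Some extremal partition has a class $C$ and an element $b\in C\setminus U$ such that $C\not\subseteq(P\cup Q)+\spn b$ and, if $C$ is a circuit, $C$ contains neither a basis of $P$ nor a basis of $Q$.

\noindent\textit{Proof of Claim 1.} Take any extremal partition, and let $p=\dim P$, so that $2\le p\le n-3$. Fewer than $2^{p-1}$ classes contain a basis of $P$, and each of them has at most $n+1-p\le2^{n-p-1}$ elements outside $U$. Together they cover fewer than $2^{n-2}$ elements of $V\setminus U$. The same holds for $Q$. Since $|V\setminus U|\ge2^{n-1}$, some $b\notin U$ lies in a class $C$ containing no basis of $P$ and no basis of $Q$.

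We are done unless $C\subseteq(P\cup Q)+\spn b$, so assume this. As $C$ is zero-sum, it has an even number of elements in $b+U$. Hence $b+z\in C$ for some nonzero $z\in P\cup Q$, and by symmetry we may assume $z\in P$.

If $C$ is a circuit, then $C\subseteq P+\spn b$. Indeed, let $C_1=C\cap(P+\spn b)$. Then
$$\textstyle\sum C_1=\sum(C\setminus C_1)\in(P+\spn b)\cap(Q+\spn b)=\spn b .$$
So one of the nonempty sets $C_1$ and $C_1\setminus\{b\}$ is zero-sum, which forces $C_1=C$.

Take $x'\in Z'$ and put $u=b+x'$. Then $u\notin U$ and $u\notin P+\spn b$. Therefore $C$ is a single vertex of $G_u$, whether or not it is a circuit. This vertex is adjacent to $\{x'\}$, so its component is disjoint from $Z$. Apply Lemma \ref{move} to this component, with $\psi(z)=1$. The new class $\tau C$ contains $\tau b=b$ and
$$\tau(b+z)=z+x'\notin(P\cup Q)+\spn b .$$
If $C$ is a circuit, then neither $\tau z=z+b+x'$ nor $\tau x'=x'$ lies in $\spn C\subseteq P+\spn b$. So $\spn{\tau C}$ contains neither $z$ nor $x'$, and $\tau C$ contains no basis of $P$ or of $Q$. \hfill$\square$
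\medskip

\noindent\textit{Claim 2.} Some extremal partition has a class $C$ with elements $a,b\notin P\cup Q$ such that $a+b\notin U$ and the following holds. If $C$ is a circuit, then there is a functional $f$, nonzero on both $P$ and $Q$, with $\{x\in C:f(x)=1\}=\{a,b\}$.

\noindent\textit{Proof of Claim 2.} Take $C$ and $b$ from Claim 1. The $b$-parts of $C$ are either $\{b\}$ and $C\setminus\{b\}$, or $C$ alone. So $C\setminus\{b\}$ lies in one component $K$ of $G_b$. By symmetry we may assume $K\cap Z=\emptyset$.

Call an element of $C$ \textit{mixed} if it lies outside $(P\cup Q)+\spn b$. There is at least one such element. If $C$ is not a circuit, let $a$ be any mixed element and put $f_0=0$.

Suppose that $C$ is a circuit. Let $E_P$ and $E_Q$ consist of the elements of $C\setminus\{b\}$ in $P+\spn b$ and in $Q+\spn b$, respectively. The set $E_P\cup E_Q\cup\{b\}$ is a proper subset of $C$, so it is independent. We show that
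$$Q\not\subseteq\spn{E_P\cup E_Q}.$$
If $y\in Q$ equals $y_P+y_Q$ with $y_P\in\spn{E_P}$ and $y_Q\in\spn{E_Q}$, then $y_P\in(P+\spn b)\cap(Q+\spn b)=\spn b$, and independence gives $y_P=0$. So the inclusion would imply $Q\subseteq\spn{E_Q}$. But $\spn{E_Q}$ is a subspace of $Q+\spn b$ not containing $b$. Hence $E_Q$ would be a basis of $Q$, contrary to Claim 1.

Fix $y\in Q\setminus\spn{E_P\cup E_Q}$. Since $C\setminus\{b\}$ is independent, $\spn{E_P\cup E_Q}$ is the intersection of the spaces $T_a=\spn{C\setminus\{a,b\}}$ over all mixed $a$. Choose a mixed $a$ with $y\notin T_a$. Also $a\notin T_a$, so there is a functional $f_0$ vanishing on $T_a$ with $f_0(a)=f_0(y)=1$. As $C$ is zero-sum, $f_0(b)=1$.

In both cases we now choose a functional $\psi$ vanishing on $Q+\spn b$. At least one of $a$ and $a+b$ lies outside $U$, and $a\notin Q+\spn b$. So we can prescribe $\psi(a)$ in such a way that $a'=a+\psi(a)b$ satisfies $a'+b\notin U$. The space $Q+\spn{a,b}$ meets $P$ in dimension at most one, while $\dim P\ge2$. So we can also require that $\psi$ and $f_0$ differ somewhere on $P$.

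Apply Lemma \ref{move} with $u=b$. Since $\tau b=b$, the class $C$ becomes $\tau C$. It contains $a'$ and $b$, and neither lies in $P\cup Q$. If $C$ is a circuit, put $f=f_0\circ\tau=f_0+\psi$. On $\tau C$ this functional equals $1$ exactly at $a'$ and $b$. It is nonzero on $P$ by the choice of $\psi$, and $f(y)=1$. \hfill$\square$
\medskip

Take $C,a,b$ from Claim 2. By naming $a$ and $b$ suitably, assume $b\notin U$. Choose $x\in Z$ and $x'\in Z'$, with $f(x)=f(x')=1$ if $C$ is a circuit. Put
$$u=a+b+x+x'\notin U.$$
If $C$ is a circuit, then $f(u)=0$, so a subset of $C$ with sum $u$ contains both or neither of $a$ and $b$. Hence in all cases $a$ and $b$ lie in the same $u$-part. By symmetry we may assume that its component in $G_u$ is disjoint from $Z$.

Choose $\psi$ vanishing on $Q+\spn u$ with $\psi(x)=1$, and with $\psi(a)=1$ if $a\in U$. This is possible, since these one or two vectors lie outside $Q+\spn u$. Apply Lemma \ref{move} to the component of $a$ and $b$. Then
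$$\sigma a+\sigma b=\tau(u+x+x')=x+x'.$$
Moreover $\sigma a\notin U$. Indeed, if $\psi(a)=0$ then $\sigma a=a\notin U$, and otherwise $\sigma a=b+x+x'\notin U$.

In the new partition, replace $D$ and $\sigma C$ by
$$D^*=(D\setminus\{x,x'\})\cup\{\sigma a,\sigma b\},\qquad C^*=(\sigma C\setminus\{\sigma a,\sigma b\})\cup\{x,x'\}.$$
The result is admissible. Since $Z$ and $Z'$ are zero-sum, $D\setminus\{x,x'\}$ still spans $U$, and so $\rk D^*>\rk D$.

If $C$ is a circuit, then $\sigma C\setminus\{\sigma a,\sigma b\}$ is independent, and $f$ vanishes on it because $f(u)=0$. As $f(x)=1$, we get $\rk C^*\ge|C^*|-1$, so $C^*$ is a circuit. Thus no circuit has been lost, which contradicts $(*)$. This proves the first assertion.

For the second, write $2^n-1$ as a sum of $\lceil(2^n-1)/(n+1)\rceil$ integers that differ by at most one. They lie between $3$ and $n+1$.
\end{proof}

\section{Circuit partitions in the case of density above one half}

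Throughout this section, $0<\eps\le\frac12$ is fixed, $n$ is sufficiently large in terms of $\eps$, and $M\subseteq V\setminus\{0\}$ satisfies $|M|\ge(\frac12+\eps)N$. We use the constants
$$s=\left\lceil\frac{36}{\eps^2}\right\rceil,\qquad t=2s,\qquad \gamma=\frac{(\eps/8)^{t-1}}{t!},\qquad \eta=\frac{\gamma}{2^{t+3}},\qquad \ell_0=t+\left\lceil\frac{16t}{\eta}\right\rceil .$$
Note that $t\ge288$ and $2^{-s}\le\eps/8$.

\subsection{Completing independent sets}

For a functional $\xi$, let $\beta(\xi)=\frac1N\sum_{x\in M}(-1)^{\xi(x)}$.

\begin{definition}
A hyperplane $\ker\xi$ is \textit{biased} if $|\beta(\xi)|>\eps/6$. A set is \textit{spread} if it lies in no biased hyperplane. A set $X$ \textit{completes} a set $J$ if $X\cap J=\emptyset$ and $X\cup J$ is a circuit.
\end{definition}

Parseval's identity gives $\sum_\xi\beta(\xi)^2=|M|/N\le1$, so there are at most $s$ biased hyperplanes.

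\begin{lemma}\label{completion}
Let $F\subseteq V$ with $|F|\le\eps N/16$. Let $J,J'\subseteq V$ be independent sets, possibly equal or empty, with the same size and the same sum. Let $3\le m\le n+1-|J|$. Suppose that $m\ge t$, or that $J=J'$ is spread. Then at least $(\eps N/8)^{m-1}/m!$ subsets of $M\setminus F$ of size $m$ complete both $J$ and $J'$. If $m\ge t$, these subsets can be required to be spread.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_{m-2}\in M\setminus F$ in turn, with $x_i$ outside the spans of $J\cup\{x_1,\dots,x_{i-1}\}$ and $J'\cup\{x_1,\dots,x_{i-1}\}$. These spans have dimension at most $n-2$, so together they have at most $N/2$ elements. Hence there are at least $\eps N/8$ choices for $x_i$.

If $m\ge t$, we also require $x_i$ to lie outside the $i$-th biased hyperplane, whenever there is one. In that case $i\le s$, so both spans have dimension at most $n-s$. The number of choices is then at least $\eps N-|F|-2\cdot2^{-s}N\ge\eps N/8$.

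Let $X=\{x_1,\dots,x_{m-2}\}$. Under either hypothesis, $(J\cap J')\cup X$ is spread. The sets $J\cup X$ and $J'\cup X$ are independent, have at most $n-1$ elements, and have the same sum $g\ne0$. Take nonzero functionals $\xi$ and $\xi'$ vanishing on $J\cup X$ and on $J'\cup X$, respectively, and put
$$W=\{x\in V:\xi(x)=\xi'(x)=1\}.$$
Then $|W|\ge N/4$ and $W+g=W$. Also
$$\frac{|M\cap W|}{|W|}=\begin{cases}\beta(0)-\beta(\xi)&\text{if }\xi=\xi',\\ \beta(0)-\beta(\xi)-\beta(\xi')+\beta(\xi+\xi')&\text{if }\xi\ne\xi'.\end{cases}$$
Every nonzero functional appearing here vanishes on a spread set, so its kernel is not biased. Hence this ratio is at least $\frac12+\frac\eps2$.

It follows that at least $\eps|W|-2|F|\ge\eps N/8$ vectors $x\in W$ satisfy $x,x+g\in M\setminus F$. For each of them, $J\cup X\cup\{x\}$ and $J'\cup X\cup\{x\}$ are independent sets with sum $x+g$. So $X\cup\{x,x+g\}$ completes both $J$ and $J'$. Each set arises at most $m!$ times in this way.
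\end{proof}

\subsection{Sockets and absorbers}

In this subsection we fix an integer $\ell$ with $\ell_0\le\ell\le n+1$. A set is \textit{$\ell$-decomposable} if it is a disjoint union of circuits of size $\ell$.

\begin{definition}
Let $\mathcal T$ be a family of triples. A \textit{socket} for $\mathcal T$ is a set $S$, disjoint from all members of $\mathcal T$, such that $S\cup T$ is $\ell$-decomposable for every $T\in\mathcal T$.
\end{definition}

\begin{lemma}\label{socket}
Let $\mathcal T$ be a nonempty family of triples in $M$, all with the same sum $d\ne0$. Let $F$ be a set containing all of them, with $|F|+\ell(|\mathcal T|+1)\le\eps N/16$. Then $M\setminus F$ contains a socket for $\mathcal T$ with at most $\ell(|\mathcal T|+1)$ elements.
\end{lemma}

\begin{proof}
A triple of nonzero vectors with nonzero sum is independent. We apply Lemma \ref{completion} repeatedly, always avoiding $F$ and the sets chosen before.

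First choose a spread set $I$ of size $\ell-3$ completing some member of $\mathcal T$. Then $I$ is independent and has sum $d$. Next, for each $T\in\mathcal T$, choose a triple $T'$ completing $I$. Its sum is $d$, so we can choose a set $I_T$ of size $\ell-3$ completing both $T$ and $T'$.

Let $S$ be the union of $I$ and all the circuits $I_T\cup T'$. For $T\in\mathcal T$, the set $S\cup T$ splits into $I\cup T'$, $I_T\cup T$, and the circuits belonging to the other members of $\mathcal T$.
\end{proof}

Sockets let us treat triples with the same sum as interchangeable. This reduces the construction of an absorber to keeping count of sums.

\begin{proposition}\label{absorber}
Let $R\subseteq F\subseteq M$ with $|R|\le8N^{0.01}$ and $|F|\le\eps N/32$. Then there is a set $A\subseteq M\setminus F$ with $|A|\le\sqrt N$ such that $A\cup L$ is $\ell$-decomposable for every zero-sum set $L\subseteq R$ whose size is divisible by $\ell$.
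\end{proposition}

\begin{proof}
Let $h=\ell\lfloor|R|/\ell\rfloor$. If $h=0$, take $A=\emptyset$. Otherwise $A$ will consist of four kinds of pieces, chosen pairwise disjoint in $M\setminus F$. We will see that their total size is at most $\sqrt N$, so at most $\eps N/16$ elements have to be avoided at any time. Every $g\ne0$ is the sum of at least $\eps N$ disjoint pairs in $M$, so many pairs with sum $g$ are always available.
\medskip

\noindent\textit{Spare circuits.} By Lemma \ref{completion} with $J=J'=\emptyset$, choose $h/\ell$ circuits of size $\ell$. Let $R^+$ be their union with $R$.

A \textit{truncation} of a vector is obtained by setting its last $i$ coordinates to zero, for some $0\le i\le n$. Let $\Omega$ consist of the standard basis vectors $e_1,\dots,e_n$ and all truncations of elements of $R^+$. Then $0\in\Omega$ and $|\Omega|=O(n|R|)$. Fix $w\in V\setminus\Omega$, and define the \textit{type} of a triple $T$ to be $w+\sum T$. A triple whose type lies in $\Omega$ has nonzero sum.
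\medskip

\noindent\textit{Pairs.} Choose $h$ pairs $P_1,\dots,P_h$, each with sum $w$.
\medskip

\noindent\textit{Switches.} Let $d_1+d_2=d_1'+d_2'$ and $d_1\ne d_1'$. A \textit{switch from $(d_1,d_2)$ to $(d_1',d_2')$} is a six-element set with an \textit{initial} partition into triples of types $d_1,d_2$, and a second partition into triples of types $d_1',d_2'$. To \textit{flip} the switch is to pass to the second partition.

To construct a switch, choose a pair $x,y$ with sum $d_1+d_1'$ such that $x\ne w+d_1$ and $y\ne w+d_2$. Then choose pairs $X$ and $Y$ with the nonzero sums $w+d_1+x$ and $w+d_2+y$. The initial triples are $X\cup\{x\}$ and $Y\cup\{y\}$, and flipping interchanges $x$ and $y$.

For each $d\in\Omega$ with at least two nonzero coordinates, choose $h$ switches from $(d,0)$ to $(d+e_j,e_j)$, where $j$ is the position of the last nonzero coordinate of $d$. We say that these switches \textit{belong to $d$}. For each $1\le j\le n$, also choose $h$ switches from $(e_j,e_j)$ to $(0,0)$.
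\medskip

\noindent\textit{Sockets.} Let $B$ be the union of $R^+$, the pairs and the switches. Then $|B|=O(n|R|^2)$. A \textit{socket of type $d$} is a socket for the family of all triples of type $d$ in $B$. By Lemma \ref{socket}, choose for each initial triple of each switch a socket of the same type, and choose $h$ further sockets of type $0$.

There are at most $|B|$ sockets, each with at most $\ell|B|^3$ elements. So the union $A$ of all pieces has size $O(n^5|R|^8)$, which is at most $\sqrt N$.
\medskip

Now let $L$ be as in the statement. By adding some of the spare circuits to $L$, form a zero-sum set $\{x_1,\dots,x_h\}\subseteq R^+$ of size $h$. Consider the triples $P_i\cup\{x_i\}$, whose types are $x_i$, together with the two current triples of each switch. It is enough to flip some switches so that for every type, there are equally many triples and sockets. We can then put one triple into each socket, and keep the unused spare circuits as they are.

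We record the excess of triples over sockets in the free abelian group with generators $[d]$, $d\in\Omega$. At the start it is $[x_1]+\dots+[x_h]-h[0]$. Flipping a switch belonging to $d$ changes it by $[d+e_j]+[e_j]-[d]-[0]$.

For each $i$, and for each distinct truncation $d$ of $x_i$ with at least two nonzero coordinates, flip one switch belonging to $d$. At most $h$ switches are needed for any $d$. The changes telescope, and the excess becomes
$$m_1[e_1]+\dots+m_n[e_n]+m_0[0],$$
where $m_0$ is an integer and, for $j\ge1$, $m_j$ counts the vectors $x_i$ whose $j$-th coordinate is $1$. For $j\ge 1$ we have $m_j\le h$, and $m_j$ is even because $\sum x_i=0$. Flip $m_j/2$ switches from $(e_j,e_j)$ to $(0,0)$ for each $j\ge1$.

The excess is now a multiple of $[0]$. The total numbers of triples and sockets are equal, so the excess is zero.
\end{proof}

\subsection{Random layers}

Let $q=\lfloor0.99n\rfloor$. Put $p_j=2^{-j}$ for $1\le j<q$, and $p_q=2^{1-q}$. Then $\sum p_j=1$, $p_j\le2p_{j+1}$ for $j<q$, and $N^{0.01}\le p_qN\le4N^{0.01}$.

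\begin{proposition}\label{layers}
There is a partition $M=R_1\cup\dots\cup R_q$ with the following properties for every $j$.
\begin{itemize}
\item[(i)] $p_jN/2\le|R_j|\le2p_jN$.
\item[(ii)] Every subspace of dimension $d\le n-t$ contains at most $dp_jN/(8n)$ elements of $R_j$.
\item[(iii)] If $J$ is independent with $|J|\le n+1-t$, and $X\subseteq V$ has $|X|\le\eta p_jN$, then some $t$-element subset of $R_j\setminus X$ completes $J$.
\end{itemize}
\end{proposition}

\begin{proof}
Assign the elements of $M$ to the layers independently, choosing $R_j$ with probability $p_j$. Property (i) holds with probability $1-o(1)$ by the Chernoff bounds.

In (ii) we may assume $d\ge1$. Then $2^d/d\le2^{n-t}/(n-t)\le N/(16n)$, so the expected number of elements is at most half of the stated bound. By the Chernoff bounds, a given subspace and a given $j$ fail with probability at most $\exp(-N^{0.01}/(48n))$. There are at most $2^{n^2}$ subspaces, so (ii) holds with probability $1-o(1)$.

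For (iii), fix $J$ and $j$, and let $\mathcal H$ be the family of $t$-element subsets of $M$ completing $J$. Lemma \ref{completion} gives $|\mathcal H|\ge\gamma N^{t-1}$. All members of $\mathcal H$ have the same sum, so any $i<t$ given elements lie in at most $N^{t-1-i}$ members.

We use a thinning argument in the style of R\"odl and Ruci\'nski (see \cite[Chapter 2]{JLR}). Let $R'$ keep each element of $R_j$ independently with probability $\frac12$. Then $R'$ contains the elements of $M$ independently with probability $\rho=p_j/2$. Since $t\ge288$, we have $(\rho N)^{t-1}\ge N$. In Theorem \ref{janson} we therefore have $\mu\ge\gamma(\rho N)^t/N$ and
$$\Delta\le\mu\left(1+\sum_{i=1}^{t-1}\binom ti\frac{(\rho N)^{t-i}}{N}\right)\le2^t\mu\,\frac{(\rho N)^{t-1}}{N}.$$
So $R'$ contains no member of $\mathcal H$ with probability at most
$$\exp(-\gamma\rho N/2^{t+1})=\exp(-2\eta p_jN).$$

If (iii) fails for $J$ and $j$, then some set of at most $\eta p_jN$ elements meets every member of $\mathcal H$ lying in $R_j$. Given $R_j$, the set $R'$ misses these elements with probability at least $2^{-\eta p_jN}$. Hence (iii) fails for $J$ and $j$ with probability at most
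$$2^{\eta p_jN}\exp(-2\eta p_jN)\le\exp(-\eta N^{0.01}).$$
A union bound over the at most $n2^{n^2}$ choices of $J$ and $j$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}

\noindent\textbf{Theorem \ref{dense}.} \textit{For every $\eps>0$ there are $\ell_0$ and $n_0$ with the following property. Let $n\ge n_0$, let $M\subseteq\ff_2^n\setminus\{0\}$ be Eulerian with $|M|\ge(\frac12+\eps)2^n$, and let $\ell_0\le\ell_1,\dots,\ell_k\le n+1$ be integers with sum $|M|$. Then $M$ can be partitioned into circuits of sizes $\ell_1,\dots,\ell_k$. In particular, $c(M)=\lceil|M|/(n+1)\rceil$.}

\begin{proof}
Some value $\ell$ occurs at least $|M|/(n+1)^2\ge\sqrt N$ times in the list $\ell_1,\dots,\ell_k$. Order the list so that these terms come last. The construction has three phases.
\medskip

\noindent\textit{Phase 1: setting aside an absorber.} Take the layers from Proposition \ref{layers}. Let $F$ be the union of the layers $R_j$ with $p_j\le1/n$. Then $R_q\subseteq F$, and $|F|\le6N/n$ by (i). Apply Proposition \ref{absorber} with $R=R_q$ to obtain $A$. The set $A$ only meets layers with $p_j>1/n$, so
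$$|A\cap R_j|\le\eta p_jN/2\qquad\text{for all }j.$$

\noindent\textit{Phase 2: covering the layers.} We choose disjoint circuits in $M\setminus A$ of sizes $\ell_1,\ell_2,\dots$, in this order. The unused terms of the list always add up to the number of uncovered elements, so the list cannot run out. We maintain the following condition for $j=1,\dots,q$.
\begin{itemize}
\item[$(\dagger_j)$] The chosen circuits cover $(R_1\cup\dots\cup R_{j-1})\setminus A$, contain at most $\eta p_jN/2$ elements of $R_j$, and avoid all later layers.
\end{itemize}
Condition $(\dagger_1)$ holds before any circuit is chosen. Suppose that $(\dagger_j)$ holds with $j<q$, and let $S$ be the uncovered part of $R_j\setminus A$. Then $|S|\ge(\frac12-\eta)p_jN\ge p_jN/3$.

Put $r=n+1-t$ and $a=\lfloor|S|/r\rfloor$, so that $a\ge p_jN/(8n)$. Take $S'\subseteq S$ of size $ar$. Every $Y\subseteq S'$ satisfies
$$|Y|\le a\min(r,\rk Y).$$
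This is trivial if $\rk Y\ge r$, and it follows from (ii) otherwise. Apply Theorem \ref{edmonds} to the matroid on $S'$ with rank function $\min(r,\rk)$. It splits $S'$ into $a$ independent sets of size $r$, which we call \textit{blocks}.

Call an element of $R_{j+1}\setminus A$ \textit{free} if it is still uncovered. We will check below that at most $\eta p_{j+1}N$ elements of $R_{j+1}$ fail to be free at any time during this step. So (iii) completes any independent set of size at most $r$ by $t$ free elements.

We keep a current independent set $I$, initially empty. While an untouched block remains, let $\ell_i$ be the next size in the list, and form an independent set $J$ of size $\ell_i-t\le r$ as follows.
\begin{itemize}
\item If $|I|\ge\ell_i-t$, remove $J$ from $I$.
\item Otherwise extend $I$ to $J$ using elements of one untouched block. This is possible because the block has rank $r$. The rest of the block becomes the new $I$.
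\end{itemize}
Complete $J$ to a circuit by $t$ free elements.

When no untouched block remains, fewer than $2n$ elements of $S$ are uncovered. For each such element $x$, take the next size $\ell_i$, extend $\{x\}$ by free elements to an independent set of size $\ell_i-t$, and complete this set by $t$ free elements. The extension is possible because there are at least $p_{j+1}N/3$ free elements, and by (ii) they do not lie in a subspace of dimension at most $n-t$.

The number of elements of $R_{j+1}$ used in this step is at most
$$\frac{t|S|}{\ell_0-t}+2n^2\le\frac{\eta}{16}\cdot4p_{j+1}N+2n^2\le\frac{\eta p_{j+1}N}{2}.$$
Together with the bound on $|A\cap R_{j+1}|$, this justifies the assumption on free elements. It also gives $(\dagger_{j+1})$.
\medskip

\noindent\textit{Phase 3: absorbing the rest.} Once $(\dagger_q)$ holds, the uncovered set is $A\cup L$ for some $L\subseteq R_q$. It has at most $2\sqrt N$ elements, so all unused terms of the list equal $\ell$.

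The set $A$ is $\ell$-decomposable, since it absorbs the empty set. Hence $L$ is zero-sum and its size is divisible by $\ell$. By the choice of $A$, the set $A\cup L$ is $\ell$-decomposable, which completes the partition.

For the last assertion, write $|M|$ as a sum of $\lceil|M|/(n+1)\rceil$ terms, each equal to $n$ or $n+1$.
\end{proof}

\begin{remark}\label{sharp}
The theorem fails for $\eps=0$. Let $H$ be a hyperplane, let $x\in H\setminus\{0\}$ and $y\notin H$, and put $M=(H\setminus\{0,x\})\cup\{y,x+y\}$. For $n\ge3$ this is an Eulerian set of rank $n$ with $2^{n-1}$ elements. Every circuit of size $n+1$ in $M$ contains $y$. So $c(M)\ge(|M|-1)/n$, which exceeds $\lceil|M|/(n+1)\rceil$ for large $n$.
\end{remark}

\section{Circuit partitions in the case of arbitrary density}

\subsection{Long circuits}

For smaller sets we remove long circuits greedily, as in \cite{FM}. To avoid the factor $2$ in Theorem \ref{FMthm}, we need circuits of size $(1-o(1))n$.

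\begin{lemma}\label{long}
If $X\subseteq V\setminus\{0\}$ and $|X|^2\ge6N$, then $X$ contains a circuit with at least $3\log|X|-2n-5$ elements.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $x_1+x_2=x_3+x_4$ has at least $|X|^4/N$ solutions in $X$. At most $3|X|^2$ of them have a repeated entry. So $X$ contains at least $|X|^4/(48N)$ circuits of size $4$.

Put $\delta=|X|^3/(48N)$. Repeatedly delete any element lying in fewer than $\delta$ of the remaining circuits of size $4$. Fewer than $\delta|X|$ circuits are destroyed in total. So we end with a nonempty set $X'$, each element of which lies in at least $\delta$ circuits of size $4$ inside $X'$.

Let $C$ be a largest circuit in $X'$, and let $x\in C$. Suppose that $\{x,y_1,y_2,y_3\}\subseteq X'$ is a circuit with $y_1,y_2,y_3\notin\spn C$. Then $y_1+y_2=x+y_3\notin\spn C$, so $(C\setminus\{x\})\cup\{y_1,y_2\}$ is independent. Adding $y_3$ gives a circuit larger than $C$, which is impossible.

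Thus every circuit of size $4$ through $x$ in $X'$ has a second element in $\spn C$. There are at most $2^{|C|-1}N$ such circuits. Hence $2^{|C|-1}\ge|X|^3/(48N^2)$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{large}}

\noindent\textbf{Theorem \ref{large}.} \textit{The main conjecture holds for all sufficiently large $n$.}

\begin{proof}
Identify the span of $M$ with $V$. If $|M|\ge2N/3$, then Theorem \ref{dense} with $\eps=\frac16$ gives
$$c(M)=\left\lceil\frac{|M|}{n+1}\right\rceil\le\left\lceil\frac{N-1}{n+1}\right\rceil .$$

Suppose that $|M|<2N/3$. While at least $N/n^2$ elements remain, Lemma \ref{long} lets us remove a circuit of size at least $n-6\log n-5$. The final remainder is zero-sum, and we partition it into circuits arbitrarily. For large $n$ this gives
$$c(M)\le\frac{2N/3}{n-6\log n-5}+\frac N{n^2}<\frac{N-1}{n+1},$$
as required.
\end{proof}

\appendix
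\section{Appendix: odd-covers}

A \textit{circuit odd-cover} of $M\subseteq\ff_2^n\setminus\{0\}$ is a collection of circuits of $\ff_2^n$ whose symmetric difference is $M$. Let $c_2(M)$ be the least size of such a collection, and let $a(M)$ be the least number of independent sets into which $M$ can be partitioned.

For Eulerian $M$, Frederickson and Michel \cite{FM} proved that $c_2(M)\le\frac43a(M)$, and conjectured that $c_2(M)\le a(M)$. The answer depends on the ambient space. Borgwardt et al.\ \cite{BBC} use extra isolated vertices in graphs much as we use an extra dimension below.

\begin{proposition}
If $M\subseteq\ff_2^n\setminus\{0\}$ is Eulerian and $\rk M<n$, then $c_2(M)\le a(M)$. On the other hand, there is an Eulerian set $M\subseteq\ff_2^8\setminus\{0\}$ with $a(M)=3$ and $c_2(M)\ge4$.
\end{proposition}

\begin{proof}
For the first statement, partition $M$ into nonempty independent sets $I_1,\dots,I_a$ with $a=a(M)$. Take $z_0\notin\spn M$ and put $z_i=z_{i-1}+\sum I_i$, so that $z_a=z_0$. The set $I_i\cup\{z_{i-1}\}$ is independent with sum $z_i$, so $I_i\cup\{z_{i-1},z_i\}$ is a circuit. The symmetric difference of these $a$ circuits is $M$.

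For the second statement, let $X$ be the complement of a two-dimensional subspace in $\ff_2^4$. It is zero-sum and has $12$ elements. A subset of $X$ of rank $r\le3$ has at most $2^r-1\le3r$ elements, so Theorem \ref{edmonds} splits $X$ into three bases. Hence
$$M=(X\times\{0\})\cup(\{0\}\times X)\subseteq\ff_2^8$$
is Eulerian, has $24$ elements, and satisfies $a(M)=3$.

A circuit contained in $M$ lies in one of the two copies of $X$, so it has at most $5$ elements. Any other circuit has at most $8$ elements in $M$. So an odd-cover with at most three circuits would consist of exactly three, each with $8$ elements in $M$ and one element outside $M$. These three outside elements cannot cancel in pairs.
\end{proof}

\end{document}
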